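\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\gl}{\gamma_{\rm loc}}
\newcommand{\gn}{\gamma_{\rm nl}}
\newcommand{\Cs}{{\rm Cap}_s}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{When does a nonlocal diffusion strategy\\ win the competition?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}[c]{0.8\textwidth}\small
Abstract: {\sf Two populations compete for one resource in a bounded domain with hostile exterior. One disperses by the Laplacian and the other by a fractional Laplacian. Massaccesi and Valdinoci constructed resources for which the local population is linearly unstable against the nonlocal one. We determine the long-time behavior for every bounded resource, with no assumption on the boundary: there is a globally attracting equilibrium, and a population survives if and only if it can invade.

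In every domain, the nonlocal population drives the local one to extinction for an open and dense set of resource profiles, once the resource is abundant enough. The same happens when the resource is carried by a set of small fractional capacity. It happens for all resources if and only if the nonlocal dispersal rate does not exceed a variational constant of the domain. Above this constant, either population can win, and they can also coexist.}
\end{minipage}
\end{center}
\bigskip

MSC2020 Classification Numbers: 35Q92, 35R11, 35B40, 92D25.

\bigskip

\begin{flushright}
{\footnotesize {\it ``The race is not to the swift.''}

Ecclesiastes 9:11

}
\end{flushright}

\section{Introduction}

This paper determines the final outcome of the competition between two biological populations that differ only in the way they move, one by Brownian motion and the other by L\'evy flights.

When both populations diffuse classically in a closed heterogeneous habitat, the slower one invades \cite{Ha} and eventually replaces the other \cite{DHMP}. Between a local and a nonlocal strategy there is no obvious slower one, since L\'evy flights spread faster than Brownian motion at large scales and more slowly at small scales. Classical diffusion is compared with dispersal by a convolution kernel in \cite{KLS}, and a particle model with Brownian and L\'evy walkers is studied in \cite{HHL}.
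\medskip

We consider the system proposed by Massaccesi and Valdinoci \cite{MV}:
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
u_t=\Delta u+(\sigma-u-v)u & \text{in }\Omega,\\
v_t=-\nu(-\Delta)^s v+(\sigma-u-v)v\quad & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,\\
v=0 & \text{in }\R^n\setminus\Omega.
\end{array}
\right.
\end{equation}
Here $n\ge1$, $s\in(0,1)$, the habitat $\Omega\subset\R^n$ is any bounded connected open set, and $\sigma\in L^\infty(\Omega)$ is the resource. The operator $(-\Delta)^s$ has symbol $|\xi|^{2s}$. We have added a dispersal rate $\nu>0$, which also accounts for any other normalization.

To describe what is known, we need some notation. Functions on $\Omega$ are extended by zero, and $H^s_0(\Omega)$ consists of the functions in $H^s(\R^n)$ that vanish a.e.\ outside $\Omega$. We write $D\phi(x,y):=\phi(x)-\phi(y)$ and
\[
[\phi]_s^2:=\int_{\R^n}|\xi|^{2s}|\hat\phi|^2\,d\xi=\iint_{\R^{2n}}|D\phi|^2\,d\mu,
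\qquad d\mu:=\frac{c_{n,s}}{2}\,\frac{dx\,dy}{|x-y|^{n+2s}},
\]
where $c_{n,s}>0$ is the usual constant. The two dispersal energies are
\[
\EE_1(\phi):=\|\nabla\phi\|_2^2,\qquad \EE_s(\phi):=\nu[\phi]_s^2.
\]
For $a\in\{1,s\}$ and $V\in L^\infty(\Omega)$, consider the principal eigenvalue
\[
\gamma_a(V):=\max\Big\{\int_\Omega V\phi^2-\EE_a(\phi)\;:\;\phi\in H^a_0(\Omega),\ \|\phi\|_2=1\Big\}.
\]
When alone, the local population tends to an equilibrium $\tilde u\ge0$, which is nontrivial exactly when $\gamma_1(\sigma)>0$. Likewise, the nonlocal population tends to an equilibrium $\tilde v\ge0$ (see Lemma~\ref{single}). We call $\sigma$ \emph{viable} if both $\tilde u$ and $\tilde v$ are nontrivial. The \emph{invasion rates} of the local and of the nonlocal population are
\[
\gl:=\gamma_1(\sigma-\tilde v),\qquad \gn:=\gamma_s(\sigma-\tilde u).
\]

Theorem 1.1 of \cite{MV} states that, if $n\ge2$ and $\partial\Omega$ is Lipschitz, there is a resource $\sigma\ge0$ with $\tilde u\not\equiv0$ and $\gn>0$, so that $(\tilde u,0)$ is linearly unstable. In a prescribed domain, the example is $\sigma=\tau\chi_{B_r(x_0)}$, with $r$ small and $\tau$ just above the survival threshold of the local population. The global dynamics and the existence of mixed equilibria are left open there. Caffarelli, Dipierro and Valdinoci \cite{CDV} later compared the survival thresholds of the two populations, each living alone, and found that small domains favor the nonlocal one and large domains the local one.

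Our first result says that the two invasion rates decide the global dynamics.

\begin{theorem}\label{GLOBAL}
For every $\sigma\in L^\infty(\Omega)$ there is an equilibrium $(u_*,v_*)$ of \eqref{sys} such that every solution with bounded nonnegative initial data $u_0\not\equiv0$, $v_0\not\equiv0$ converges to $(u_*,v_*)$ uniformly in $\Omega$ as $t\to+\infty$. Moreover,
\[
u_*\not\equiv0\iff\gl>0,\qquad\qquad v_*\not\equiv0\iff\gn>0.
\]
Unless $\tilde u\equiv\tilde v\equiv0$, exactly one of the following cases occurs:
\begin{itemize}
\item[{\rm(N)}] $\gl\le0<\gn$, and the nonlocal population wins: $(u_*,v_*)=(0,\tilde v)$;
\item[{\rm(L)}] $\gn\le0<\gl$, and the local population wins: $(u_*,v_*)=(\tilde u,0)$;
\item[{\rm(C)}] $\gl>0$ and $\gn>0$, and the two populations coexist.
\end{itemize}
\end{theorem}

Classifications of this kind are due to He and Ni \cite{HN} for two Laplacians with Neumann conditions, and to Bai and Li \cite{BL} for continuous symmetric kernels and their mixtures with the Laplacian; see also \cite{Wa} for two Dirichlet Laplacians. The cubic integral inequality in Proposition~\ref{ordered} is adapted from \cite{HN,BL}. Those classifications contain a fourth case, with a segment of equilibria. We show that it never occurs for \eqref{sys}.
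\medskip

Our main concern is which resources lead to which case. We begin with abundant ones. A \emph{profile} is a function $m\in L^\infty(\Omega)$ with $m\ge0$ and $m\not\equiv0$. Let $P:=\{m>0\}$. For $\phi\ge0$ vanishing a.e.\ outside $P$, we set
\[
\RR(m,\phi):=\iint_{P\times P}|D_m\phi|^2\,d\mu,\qquad
D_m\phi(x,y):=\frac{\phi(x)m(y)-\phi(y)m(x)}{\sqrt{m(x)m(y)}}.
\]
For any other $\phi\ge0$, we set $\RR(m,\phi):=+\infty$. We then define
\begin{equation}\label{beta}
\beta(m):=\sup\Big\{\big([\phi]_s^2-\RR(m,\phi)\big)^+\;:\;0\le\phi\in H^1_0(\Omega),\ \|\nabla\phi\|_2=1\Big\}.
\end{equation}
Formally, $[\phi]_s^2-\RR(m,\phi)$ is the integral of $\phi^2\,(-\Delta)^sm/m$, but \eqref{beta} requires no regularity of $m$. We call $m$ \emph{nondegenerate} if it is bounded away from zero on $K\cap P$ for every compact $K\subset\Omega$. Characteristic functions are nondegenerate, and so are the profiles that are continuous and positive in $\Omega$.

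\begin{theorem}\label{ABUND}
Let $m$ be a profile. For all sufficiently large $\tau$, the resource $\sigma=\tau m$ is viable and the following hold.
\begin{itemize}
\item[{\rm(i)}] If $\nu\beta(m)<1$, then $\gl<0$ and case {\rm(N)} occurs.
\item[{\rm(ii)}] If $\nu\beta(m)>1$ and $m$ is nondegenerate, then $\gl>0$.
\item[{\rm(iii)}] If $m\notin H^1_0(\Omega)$, or if $\|\nabla m\|_2^2>\nu[m]_s^2$, then $\gn>0$.
\end{itemize}
For every $\Omega$, $s$ and $\nu$, the profiles with $\nu\beta(m)<1$ form an open and dense set in the uniform norm, both among all profiles and among those in $C(\overline\Omega)$.
\end{theorem}

Thus, for a generic abundant resource, an arbitrarily small nonlocal population eliminates the local one, however large the domain and the rate $\nu$ may be. By (iii), heterogeneity is not needed for invasion: a large constant resource suffices. For $m=\chi_E$, the definitions give
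\[
\beta(\chi_E)=\sup_\phi\; c_{n,s}\int_E\int_{\R^n\setminus E}\frac{\phi(x)^2}{|x-y|^{n+2s}}\,dy\,dx,
\]
where $\phi\in H^1_0(\Omega)$ vanishes a.e.\ outside $E$ and $\|\nabla\phi\|_2\le1$. For a ball $B_r(x_0)\subset\Omega$ this equals $b\,r^{2-2s}$, with $b=b(n,s)>0$. The family $\tau\chi_{B_r(x_0)}$ therefore has a critical radius $(\nu b)^{-1/(2-2s)}$. For large $\tau$, the nonlocal population wins below this radius, and the two populations coexist above it.
\medskip

It is suggested in \cite{MV} that sparse resources favor nonlocal strategies. This is true at every level of abundance, provided that sparseness is measured by the fractional capacity
\[
\Cs(E):=\inf\big\{\|\eta\|_2^2+[\eta]_s^2\;:\;\eta\in H^s(\R^n),\ \eta\ge1\text{ a.e.\ in }E\big\}.
\]

\begin{theorem}\label{SPARSE}
There is $\eps_0=\eps_0(\Omega,s,\nu)>0$ such that $\gl<0$ for every $\sigma\in L^\infty(\Omega)$ with $\Cs(\{\sigma>0\})<\eps_0$. For such resources, case {\rm(N)} occurs unless $\tilde u\equiv\tilde v\equiv0$.

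Conversely, for every compact $K\subset\Omega$ there is $C=C(K,\Omega,s)$ such that, if $E\subset K$ is measurable and $\nu\,\Cs(E)>C$, then case {\rm(L)} occurs for some bounded $\sigma\ge0$ vanishing outside $E$.
\end{theorem}

When $n\ge2$, small balls have small capacity. So, for $r$ small, the instability found in \cite{MV} leads to the extinction of the local population, and does so for every $\tau$ above the survival threshold.
\medskip

Finally, we find exactly when the nonlocal strategy wins regardless of the resource. Let
\begin{equation}\label{nustar}
\nu_*(\Omega,s):=\inf\Big\{\frac{\|\nabla\phi\|_2^2}{[\phi]_s^2}\;:\;0\le\phi\in H^1_0(\Omega),\ \phi\not\equiv0\Big\}.
\end{equation}

\begin{theorem}\label{CRIT}
If $\nu\le\nu_*(\Omega,s)$, then case {\rm(N)} occurs for every $\sigma\in L^\infty(\Omega)$, unless $\tilde u\equiv\tilde v\equiv0$.

If $\nu>\nu_*(\Omega,s)$, then each of the cases {\rm(N)}, {\rm(L)} and {\rm(C)} occurs for some viable $\sigma\ge0$. In each case, $\sigma$ can be taken in $C^\infty_c(\Omega)$. It can also be taken of the form $\tau\chi_E$, with $|E|$ arbitrarily small.
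\end{theorem}

By \eqref{interp} below, $\nu_*(\Omega,s)\ge\lambda_1(\Omega)^{1-s}$, where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta$. Also, $\nu_*(r\Omega,s)=r^{2s-2}\nu_*(\Omega,s)$. For fixed $\nu$, each shape of habitat thus has a critical size, up to which the nonlocal strategy always wins.

Section 4 of \cite{MV} explains why the method used there cannot give the instability of $(0,\tilde v)$. Theorem~\ref{CRIT} shows that this instability occurs for some resource precisely when $\nu>\nu_*$. It also shows that capacity cannot be replaced by Lebesgue measure in Theorem~\ref{SPARSE}.
\medskip

The plan of the paper is the following. Section~\ref{sec:tools} collects the tools that concern one population. Theorem~\ref{GLOBAL} is proved in Section~\ref{sec:global}, Theorems~\ref{ABUND} and~\ref{SPARSE} in Section~\ref{sec:excl}, and Theorem~\ref{CRIT} in Section~\ref{sec:crit}. Section~\ref{sec:comm} discusses the hypotheses and the questions that remain.

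\section{The model and the mathematical tools}\label{sec:tools}

\subsection{Dispersal operators and population dynamics}

Throughout, $a\in\{1,s\}$. We denote by $L_1=-\Delta$ and $L_s=\nu(-\Delta)^s$ the self-adjoint operators in $L^2(\Omega)$ associated with $\EE_a$ on $H^a_0(\Omega)$. Stationary equations are understood weakly. H\"older's inequality in Fourier variables gives
\begin{equation}\label{interp}
[\phi]_s\le\|\nabla\phi\|_2^s\,\|\phi\|_2^{1-s}.
\end{equation}
The embeddings $H^1_0(\Omega)\subset H^s_0(\Omega)\subset L^2(\Omega)$ are compact, by \eqref{interp}, Rellich's theorem and \cite[Theorem 7.1]{DPV} (applied in a ball containing $\Omega$). We also note that
\begin{equation}\label{nojump}
\text{no $w\in H^1_0(\Omega)$ satisfies $w\ge c>0$ a.e.\ in $\Omega$.}
\end{equation}
Otherwise $c\chi_\Omega=\min\{w,c\}$ would be a nonconstant function in $H^1(\R^n)$ with zero gradient.

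Both $\EE_1$ and $\EE_s$ are irreducible Dirichlet forms, the first because $\Omega$ is connected and the second because its kernel is positive. We use the following standard consequences (see \cite{Da,Ou} for the linear theory).

\begin{itemize}
\item[(F1)] The semigroup $e^{-tL_a}$ preserves positivity and is dominated by the corresponding semigroup in $\R^n$. Hence it is a contraction in $L^\infty$, and maps $L^2$ boundedly into $L^\infty$ for $t>0$.
\item[(F2)] For $V\in L^\infty(\Omega)$, the number $\gamma_a(V)$ is a simple eigenvalue of $-L_a+V$, with a bounded eigenfunction that is positive a.e.\ in $\Omega$. For $a=1$, this eigenfunction is continuous and positive in $\Omega$. If $w\in H^a_0(\Omega)$ is a nontrivial nonnegative solution of $L_aw=Vw$, then $\gamma_a(V)=0$ and $w$ is a principal eigenfunction.
\item[(F3)] For bounded nonnegative data, \eqref{sys} and the scalar logistic equations have unique global mild solutions, which are nonnegative and uniformly bounded. A nontrivial component stays nontrivial, and the scalar equations obey the comparison principle.
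\end{itemize}
If $z_t+L_az=f$ with $|f|\le M$, then (F1) and Duhamel's formula give
\begin{equation}\label{smooth}
\|z(t+h)\|_\infty\le C_h\|z(t)\|_2+Mh\qquad\text{for all }h>0.
\end{equation}
Applied to differences of bounded solutions, stationary or not, this turns convergence in $L^2$ into uniform convergence.

\subsection{The ground state representation}

For $w\in H^a_0(\Omega)$ bounded and positive a.e.\ in $\Omega$, let
\[
J_1(w,\phi):=\int_\Omega\frac{|w\nabla\phi-\phi\nabla w|^2}{w^2},\qquad J_s(w,\phi):=\nu\,\RR(w,\phi).
\]
The next lemma is Picone's identity; see \cite{FS} for its fractional version. We give a proof that needs no information on the behavior of $w$ at the boundary.

\begin{lemma}\label{picone}
Let $V\in L^\infty(\Omega)$, and let $w\in H^a_0(\Omega)$ be a nontrivial nonnegative solution of $L_aw=Vw$. For every bounded nonnegative $\phi\in H^a_0(\Omega)$,
\[
\EE_a(\phi)-\int_\Omega V\phi^2\ge J_a(w,\phi).
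\]
Equality holds if $\phi\le Cw$ for some constant $C$.
\end{lemma}

\begin{proof}
By (F2), $w$ is bounded and positive a.e.\ in $\Omega$. Set $w_\eps:=w+\eps$ in $\R^n$ and $f_\eps:=\phi/w_\eps$. Testing the equation with $\phi f_\eps\in H^a_0(\Omega)$, we get
\[
\EE_a(\phi)-\int_\Omega V\frac{w}{w_\eps}\phi^2=
\begin{cases}
\displaystyle\int_\Omega|\nabla\phi-f_\eps\nabla w|^2 & \text{if }a=1,\\[3mm]
\displaystyle\nu\iint_{\R^{2n}}w_\eps(x)w_\eps(y)|Df_\eps|^2\,d\mu & \text{if }a=s.
\end{cases}
\]
As $\eps\to0$, the integrands on the right tend a.e.\ to those of $J_a(w,\phi)$, the second one tending to zero outside $\Omega\times\Omega$. Fatou's lemma gives the inequality.

If $\phi\le Cw$, then $0\le f_\eps\le C$, and the first integrand is at most $(|\nabla\phi|+C|\nabla w|)^2$. Since
\[
w_\eps(x)Df_\eps=D\phi-f_\eps(y)Dw,\qquad w_\eps(y)Df_\eps=D\phi-f_\eps(x)Dw,
\]
the second is at most $(|D\phi|+C|Dw|)^2$. Dominated convergence gives equality.
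\end{proof}

\subsection{A single population}

The following facts are classical for the Laplacian in smooth domains, see \cite{CC}.

\begin{lemma}\label{single}
For every $m\in L^\infty(\Omega)$ there is exactly one bounded nonnegative $w\in H^a_0(\Omega)$ such that
\begin{equation}\label{theta}
L_aw=(m-w)w\qquad\text{and}\qquad\gamma_a(m-w)\le0.
\end{equation}
Denoting it by $\Theta_a(m)$, we have:
\begin{itemize}
\item[{\rm(i)}] $\Theta_a(m)\le\|m\|_\infty$, and $\Theta_a(m)\not\equiv0$ if and only if $\gamma_a(m)>0$.
\item[{\rm(ii)}] Every solution of $z_t+L_az=(m-z)z$ with a bounded, nonnegative, nontrivial datum tends uniformly to $\Theta_a(m)$. The map $\Theta_a$ is order preserving.
\item[{\rm(iii)}] If $m_k\to m$ weakly$^*$ in $L^\infty(\Omega)$, then $\gamma_a(m_k)\to\gamma_a(m)$, and $\Theta_a(m_k)\to\Theta_a(m)$ uniformly.
\item[{\rm(iv)}] If $m\ge0$, then $\tau^{-1}\Theta_a(\tau m)\to m$ in $L^3(\Omega)$ as $\tau\to+\infty$.
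\end{itemize}
\end{lemma}

\begin{proof}
The functional
\[
F(w):=\frac12\EE_a(w)+\int_\Omega\Big(\frac{|w|^3}{3}-\frac{mw^2}{2}\Big)
\]
is coercive and weakly lower semicontinuous on $H^a_0(\Omega)$. It does not increase when $w$ is replaced by $\min\{|w|,\|m\|_\infty\}$. So it has a minimizer with $0\le w\le\|m\|_\infty$, which solves the equation in \eqref{theta}. Let $\varphi$ be a principal eigenfunction for $\gamma_a(m)$. If $w\equiv0$, then $F(\eps\varphi)\ge0$ for all $\eps$, whence $\gamma_a(m)\le0$. If $w\not\equiv0$, then $\gamma_a(m-w)=0$ by (F2), and the test function $w$ shows that $\gamma_a(m)>0$.

If $w_1$ and $w_2$ both satisfy \eqref{theta}, then
\[
\int_\Omega(w_2-w_1)w_1^2=\EE_a(w_1)-\int_\Omega(m-w_2)w_1^2\ge0.
\]
Adding the symmetric inequality gives $\int_\Omega(w_1-w_2)^2(w_1+w_2)\le0$. This proves uniqueness and (i). By (F2), the only bounded nonnegative stationary solutions are $0$ and $\Theta_a(m)$.

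In (ii), we have $\frac{d}{dt}F(z)=-\|z_t\|_2^2$ for a.e.\ $t>0$. So the orbit is precompact in $L^2$, and its $\omega$-limit set is a connected subset of $\{0,\Theta_a(m)\}$. Thus $z$ converges to one of these functions, uniformly by \eqref{smooth}. If $\gamma_a(m)>0$, the limit cannot be $0$, because $\int_\Omega z\varphi>0$ and
\[
\frac{d}{dt}\int_\Omega z\varphi=\int_\Omega(\gamma_a(m)-z)\,z\varphi.
\]
The comparison principle then shows that $\Theta_a$ is order preserving.

In (iii), the test function $\varphi$ gives $\liminf\gamma_a(m_k)\ge\gamma_a(m)$. The normalized principal eigenfunctions for $m_k$ are bounded in $H^a_0(\Omega)$, so their squares are precompact in $L^1$. This gives $\limsup\gamma_a(m_k)\le\gamma_a(m)$. Next, $\Theta_a(m_k)$ is bounded in $L^\infty(\Omega)$ and in $H^a_0(\Omega)$, and each of its limit points in $L^2$ satisfies both conditions in \eqref{theta}. Hence it converges to $\Theta_a(m)$, uniformly by \eqref{smooth}.

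In (iv), since $2w^3-3mw^2+m^3=(w-m)^2(2w+m)$, the function $w_\tau:=\tau^{-1}\Theta_a(\tau m)$ minimizes
\[
\frac3\tau\,\EE_a(w)+\int_\Omega(w-m)^2(2w+m)
\]
among nonnegative $w\in H^a_0(\Omega)$. Approximating $m$ in $L^3$ by nonnegative functions in $C^\infty_c(\Omega)$, we see that the minimum tends to zero. As $2w_\tau+m\ge|w_\tau-m|$, the claim follows.
\end{proof}

In this notation, $\tilde u=\Theta_1(\sigma)$ and $\tilde v=\Theta_s(\sigma)$.

\section{Global dynamics}\label{sec:global}

We show that there is exactly one equilibrium that neither population can invade, and that it attracts all positive solutions.

\begin{definition}
A pair $(u,v)$ of bounded functions is a \emph{saturated equilibrium} if $u=\Theta_1(\sigma-v)$ and $v=\Theta_s(\sigma-u)$. With $V:=\sigma-u-v$, this means that $u,v\ge0$ and
\[
L_1u=Vu,\qquad L_sv=Vv,\qquad\gamma_1(V)\le0,\qquad\gamma_s(V)\le0.
\]
\end{definition}

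\subsection{Uniqueness arguments}

The following lemma excludes segments of equilibria. Its reason is that long jumps feed every point of the habitat, including those where a locally diffusing population is very rare.

\begin{lemma}\label{common}
Let $V\in L^\infty(\Omega)$ and $0\le w\in H^1_0(\Omega)$. If $L_1w=Vw$ and $L_sw=Vw$, then $w\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $w\not\equiv0$. Let $M:=\|V\|_\infty$, and let $G_t$ be the heat semigroup of $\R^n$. Since $(L_1-M)w\le0$, Duhamel's formula and (F1) give
\[
w\le e^{Mt}e^{-tL_1}w\le e^{Mt}G_tw.
\]
Therefore $w-G_tw\le\min\{Mt,1\}\,w$ in $\Omega$ for all $t>0$. Since $\Omega$ is bounded, there is also $c_0>0$ such that $w-G_tw\le w-c_0$ in $\Omega$ for $t\in[1,2]$.

Let $0\le\zeta\in C^\infty_c(\Omega)$. We use the formula
\[
|\xi|^{2s}=\frac{s}{\Gamma(1-s)}\int_0^\infty\big(1-e^{-t|\xi|^2}\big)\frac{dt}{t^{1+s}}
\]
in the equation $L_sw=Vw$, and find
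\[
-M\int_\Omega w\zeta\le\int_\Omega Vw\zeta
=\frac{\nu s}{\Gamma(1-s)}\int_0^\infty\!\!\int_\Omega(w-G_tw)\zeta\,dx\,\frac{dt}{t^{1+s}}
\le\int_\Omega(Cw-c)\zeta,
\]
with $C,c>0$ independent of $\zeta$. Hence $w\ge c/(C+M)$ a.e.\ in $\Omega$, which contradicts \eqref{nojump}.
\end{proof}

\begin{proposition}\label{ordered}
If $(u_1,v_1)$ and $(u_2,v_2)$ are saturated equilibria with $u_1\ge u_2$ and $v_1\le v_2$, then they coincide.
\end{proposition}

\begin{proof}
Let $w_1\ge w_2\ge0$ solve $L_aw_i=W_iw_i$, with $W_i$ bounded and $\gamma_a(W_i)\le0$. We claim that
\begin{equation}\label{cubic}
\int_\Omega(W_1-W_2)(w_1-w_2)^2\ge0.
\end{equation}
If $w_2\equiv0$, the left side equals $\EE_a(w_1)-\int_\Omega W_2w_1^2$, which is nonnegative. Otherwise, the integrands of $J_a(w_2,w_1)$ and $J_a(w_1,w_2)$ have the same numerator, and the first has the smaller denominator. Lemma~\ref{picone}, with its equality case, gives
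\begin{align*}
\int_\Omega(W_1-W_2)w_1^2&=\EE_a(w_1)-\int_\Omega W_2w_1^2\ge J_a(w_2,w_1)\\
&\ge J_a(w_1,w_2)=\EE_a(w_2)-\int_\Omega W_1w_2^2=-\int_\Omega(W_1-W_2)w_2^2.
\end{align*}
Since $L_a$ is symmetric, $\int_\Omega(W_1-W_2)w_1w_2=0$, and \eqref{cubic} follows.

Now let $p:=u_1-u_2\ge0$, $q:=v_2-v_1\ge0$ and $V_i:=\sigma-u_i-v_i$, so that $V_1-V_2=q-p$. Applying \eqref{cubic} to $u_1\ge u_2$ and to $v_2\ge v_1$, we get
\[
\int_\Omega(q-p)p^2\ge0,\qquad\int_\Omega(p-q)q^2\ge0.
\]
The sum of these reads $\int_\Omega(p-q)^2(p+q)\le0$. So $p=q$ and $V_1=V_2$. Subtracting the equations, we obtain $L_1p=V_1p$ and $L_sp=V_1p$. By Lemma~\ref{common}, $p\equiv q\equiv0$.
\end{proof}

\subsection{Monotonicity arguments}

We now use a monotone iteration, in the spirit of \cite{Pao}.

\begin{proof}[Proof of Theorem~\ref{GLOBAL}]
Set $\underline u_0:=\underline v_0:=0$ and, for $k\ge0$,
\begin{align*}
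\overline u_k&:=\Theta_1(\sigma-\underline v_k), & \overline v_k&:=\Theta_s(\sigma-\underline u_k),\\
\underline u_{k+1}&:=\Theta_1(\sigma-\overline v_k), & \underline v_{k+1}&:=\Theta_s(\sigma-\overline u_k).
\end{align*}
Since $\Theta_a$ is order preserving, induction shows that $\underline u_k,\underline v_k$ increase and $\overline u_k,\overline v_k$ decrease. They converge a.e.\ and boundedly to limits $\underline u,\underline v,\overline u,\overline v$. By Lemma~\ref{single}(iii), the convergence is uniform, and $(\overline u,\underline v)$ and $(\underline u,\overline v)$ are saturated equilibria.

Let $(u,v)$ be a solution as in the statement. We claim that, for each $k$,
\begin{equation}\label{sandwich}
\underline u_k-o(1)\le u(t)\le\overline u_k+o(1),\qquad
\underline v_k-o(1)\le v(t)\le\overline v_k+o(1),
\end{equation}
uniformly as $t\to+\infty$. The lower bounds are trivial for $k=0$. Assume them for some $k$, and let $\eps>0$. For large $t$,
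\[
u_t+L_1u\le(\sigma-\underline v_k+\eps-u)u.
\]
By comparison and Lemma~\ref{single}(ii), $u(t)\le\Theta_1(\sigma-\underline v_k+\eps)+o(1)$. Letting $\eps\to0$ and using Lemma~\ref{single}(iii), we get the upper bound for $u$. The one for $v$ follows in the same way. In turn, for large $t$,
\[
u_t+L_1u\ge(\sigma-\overline v_k-\eps-u)u.
\]
Since $u(t)\not\equiv0$, the same argument gives $u(t)\ge\underline u_{k+1}-o(1)$, and likewise for $v$. This proves \eqref{sandwich}.

In particular, $\underline u\le\overline u$ and $\underline v\le\overline v$. By Proposition~\ref{ordered}, the two limit equilibria coincide. Call their common value $(u_*,v_*)$. Then \eqref{sandwich} gives the uniform convergence of $(u,v)$ to $(u_*,v_*)$.

By induction, every saturated equilibrium $(u',v')$ satisfies $\underline u_k\le u'\le\overline u_k$ and $\underline v_k\le v'\le\overline v_k$. So $(u_*,v_*)$ is the only one. Therefore $u_*\equiv0$ if and only if $(0,\tilde v)$ is saturated, that is, if and only if $\gl\le0$. Similarly, $v_*\equiv0$ if and only if $(\tilde u,0)$ is saturated, that is, $\gn\le0$. If both conditions hold, then $(0,\tilde v)=(\tilde u,0)$, so $\tilde u\equiv\tilde v\equiv0$.
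\end{proof}

\begin{remark}
The proof also parametrizes the resources of each type. Let $V\in L^\infty(\Omega)$, and let $\varphi_1,\varphi_s$ be positive principal eigenfunctions for $\gamma_1(V),\gamma_s(V)$, with any normalization. By the uniqueness of the saturated equilibrium, the three cases occur exactly for the following resources:
\[
\begin{array}{lll}
\text{(N)} & \sigma=V+\varphi_s, & \gamma_1(V)\le0=\gamma_s(V);\\
\text{(L)} & \sigma=V+\varphi_1, & \gamma_s(V)\le0=\gamma_1(V);\\
\text{(C)} & \sigma=V+\varphi_1+\varphi_s,\quad & \gamma_1(V)=0=\gamma_s(V).
\end{array}
\]
\end{remark}

\section{Exclusion of the local population}\label{sec:excl}

By Theorem~\ref{GLOBAL}, the local population dies out exactly when it cannot grow on the unused resource $V=\sigma-\tilde v$. We estimate $\int_\Omega V\phi^2$ in two ways.

\subsection{Semicontinuity arguments}

We start with the properties of $\RR$ and $\beta$.

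\begin{lemma}\label{Rprop}
Let $m$ be a profile and $0\le\phi\in H^1_0(\Omega)$.
\begin{itemize}
\item[{\rm(i)}] If profiles $m_k$ and functions $\phi_k\ge0$ converge a.e.\ to $m$ and $\phi$, then $\RR(m,\phi)\le\liminf\RR(m_k,\phi_k)$.
\item[{\rm(ii)}] If $\RR(m,\phi)<+\infty$, there are bounded $\phi_k\ge0$, with compact support in $\Omega$, such that $\phi_k\to\phi$ in $H^1_0(\Omega)$ and $\RR(m,\phi_k)\to\RR(m,\phi)$.
\item[{\rm(iii)}] If $\RR(m,\phi)<+\infty$, then $\RR(m+\eps,\phi)\to\RR(m,\phi)$ as $\eps\downarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we may assume that $\RR(m_k,\phi_k)$ is bounded. Then $\phi_k=0$ a.e.\ where $m_k=0$. Let $Z:=\{m=0<\phi\}$. For a.e.\ $(x,y)\in P\times Z$, both $m_k(x)$ and $m_k(y)$ are positive for large $k$, and $|D_{m_k}\phi_k(x,y)|\to+\infty$. Fatou's lemma forces $|Z|=0$. Applying it again on $P\times P$, we get (i).

For (ii) and (iii), by symmetry we only consider pairs with $m(x)\le m(y)$. On $P\times P$, set $\rho:=\sqrt{m(y)/m(x)}\ge1$. For any function $\psi$,
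\begin{equation}\label{split}
D_m\psi=(\rho-\rho^{-1})\,\psi(x)+\rho^{-1}D\psi.
\end{equation}
Hence $g:=(\rho-\rho^{-1})\phi(x)$ is in $L^2(\mu)$ on this set of pairs.

Take $\zeta_k\in C^\infty_c(\Omega)$ converging to $\phi$ in $H^1_0(\Omega)$ and a.e., and set $\phi_k:=\min\{\phi,\zeta_k^+\}$. Then $\psi_k:=\phi-\phi_k$ satisfies $0\le\psi_k\le\phi$, and tends to zero in $H^1_0(\Omega)$ and a.e. For $\psi=\psi_k$, the first term in \eqref{split} is dominated by $g$, and the second has $L^2(\mu)$ norm at most $[\psi_k]_s$. So $D_m\psi_k\to0$ in $L^2(\mu)$, which gives (ii).

Replacing $m$ by $m+\eps$ in $\Omega$ replaces $\rho$ by some $\rho_\eps\in[1,\rho]$. Thus $|D_{m+\eps}\phi|\le g+|D\phi|$ on $P\times P$. If $m(x)=0<m(y)$, then $\phi(x)=0$ and $D_{m+\eps}\phi=\rho_\eps^{-1}D\phi$, where $1\le\rho_\eps\to+\infty$. If $m(x)=m(y)=0$, then $D_{m+\eps}\phi=0$. Dominated convergence gives (iii).
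\end{proof}

\begin{proposition}\label{betaprop}
Let $m$ be a profile.
\begin{itemize}
\item[{\rm(i)}] If profiles $m_k$ converge a.e.\ to $m$, then $\limsup\beta(m_k)\le\beta(m)$.
\item[{\rm(ii)}] $\beta(m+\eps)\to\beta(m)$ as $\eps\downarrow0$.
\item[{\rm(iii)}] If $\eps>0$ and $m_k:=m+\eps(2+\sin kx_1)$ in $\Omega$, then $\beta(m_k)\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $m_k$ be any profiles with $\limsup\beta(m_k)>b>0$. Along a subsequence, there are $\phi_k\ge0$ with $\|\nabla\phi_k\|_2=1$ and
\begin{equation}\label{near}
[\phi_k]_s^2-\RR(m_k,\phi_k)\ge b.
\end{equation}
We may assume that $\phi_k\to\phi$ weakly in $H^1_0(\Omega)$, strongly in $H^s_0(\Omega)$ and a.e. Then $[\phi]_s^2\ge b$, so $0<\|\nabla\phi\|_2\le1$.

In case (i), Lemma~\ref{Rprop}(i) gives $[\phi]_s^2-\RR(m,\phi)\ge b$. By homogeneity $\beta(m)\ge b$, which proves (i). Statement (ii) follows from (i) and Lemma~\ref{Rprop}(iii).

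In case (iii), we show that \eqref{near} is impossible. The functions $f_k:=\phi_k/m_k$ are bounded in $L^2(\Omega)$, and
\[
\eps^2\iint_{\Omega\times\Omega}|Df_k|^2\,d\mu\le\RR(m_k,\phi_k)\le[\phi_k]_s^2\le C.
\]
Choose a ball $B\subset\Omega$ such that $S:=B\cap\{\phi>0\}$ has positive measure. Since $H^s(B)$ is compactly embedded in $L^2(B)$, a subsequence of $f_k$ converges a.e.\ in $B$. Then $1/m_k=f_k/\phi_k$ converges a.e.\ in $S$. As $\eps\le m_k\le\|m\|_\infty+3\eps$, it follows that $\sin kx_1$ converges in $L^2(S)$ along this subsequence. But it tends weakly to zero, while $\int_S\sin^2kx_1\to|S|/2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ABUND}]
Openness and density follow from parts (i) and (iii) of Proposition~\ref{betaprop}. By Lemma~\ref{single}(iv), both $\tilde u/\tau$ and $\tilde v/\tau$ tend to $m$ in $L^3(\Omega)$, so $\tau m$ is viable for large $\tau$. Put
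\[
w_\tau:=\tilde v/\tau,\qquad V_\tau:=\sigma-\tilde v=\tau(m-w_\tau).
\]
Then $L_sw_\tau=V_\tau w_\tau$ and $0<w_\tau\le\|m\|_\infty$ a.e.\ in $\Omega$. Every sequence $\tau\to+\infty$ has a subsequence along which $w_\tau\to m$ a.e., and it suffices to prove the claims along such subsequences.
\smallskip

(i) Suppose that $\gl\ge0$, and let $\phi$ be a principal eigenfunction for $\gl=\gamma_1(V_\tau)$. By Lemma~\ref{picone},
\[
\|\nabla\phi\|_2^2\le\int_\Omega V_\tau\phi^2\le\nu\big([\phi]_s^2-\RR(w_\tau,\phi)\big).
\]
Hence $\nu\beta(w_\tau)\ge1$. By Proposition~\ref{betaprop}(i), this fails for large $\tau$.
\smallskip

(ii) By Lemma~\ref{Rprop}(ii), there is a bounded nonnegative $\phi\in H^1_0(\Omega)$, with compact support in $\Omega$, such that
\begin{equation}\label{good}
\nu\big([\phi]_s^2-\RR(m,\phi)\big)>\|\nabla\phi\|_2^2.
\end{equation}
Since $\RR(m,\phi)$ is finite and $m$ is nondegenerate, $m\ge c>0$ a.e.\ on $S:=\{\phi>0\}$. Let $f:=\phi/m$ on $S$ and $f:=0$ elsewhere. We have $|Df|\le c^{-1}|D_m\phi|$ on $S\times S$, and $|Df|\le c^{-1}|D\phi|$ on the rest of $\R^{2n}$. So $f$ is a bounded function in $H^s_0(\Omega)$, and so is $w_\tau f$.

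Now $V_\tau(m^2-w_\tau^2)=\tau(m-w_\tau)^2(m+w_\tau)\ge0$. Together with the equality case of Lemma~\ref{picone}, this gives
\[
\int_\Omega V_\tau\phi^2\ge\int_\Omega V_\tau(w_\tau f)^2
=\nu[w_\tau f]_s^2-\nu\iint_{\Omega\times\Omega}w_\tau(x)w_\tau(y)|Df|^2\,d\mu.
\]
By Fatou's lemma, $\liminf[w_\tau f]_s^2\ge[\phi]_s^2$. By dominated convergence, the double integral tends to $\RR(m,\phi)$. Thus \eqref{good} yields $\int_\Omega V_\tau\phi^2>\|\nabla\phi\|_2^2$ for large $\tau$, and so $\gl>0$.
\smallskip

(iii) Suppose that $\gn\le0$ along a sequence $\tau\to+\infty$, and let $z_\tau:=\tilde u/\tau$. By the equation for $\tilde u$ and \eqref{interp},
\[
\|\nabla z_\tau\|_2^2=\int_\Omega(\sigma-\tilde u)z_\tau^2\le\nu[z_\tau]_s^2
\le\nu\|\nabla z_\tau\|_2^{2s}\,\|z_\tau\|_2^{2-2s}.
\]
So $z_\tau$ is bounded in $H^1_0(\Omega)$. It therefore converges to $m$ weakly in $H^1_0(\Omega)$ and strongly in $H^s_0(\Omega)$. Hence $m\in H^1_0(\Omega)$ and $\|\nabla m\|_2^2\le\nu[m]_s^2$, contrary to the assumption.
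\end{proof}

\subsection{Capacity arguments}

Outside $\{\sigma>0\}$, the unused resource is nonpositive. We can therefore lower a test function there without decreasing $\int_\Omega V\phi^2$.

\begin{proof}[Proof of Theorem~\ref{SPARSE}]
Let $E:=\{\sigma>0\}$ satisfy $\Cs(E)<\eps_0$, with $\eps_0$ to be chosen. By truncation, there is $\eta\in H^s(\R^n)$ with $0\le\eta\le1$, $\eta=1$ a.e.\ in $E$, and $\|\eta\|_2^2+[\eta]_s^2<\eps_0$. Let $V:=\sigma-\tilde v$, and let $\phi\ge0$ be the principal eigenfunction for $\gl=\gamma_1(V)$ with $\|\nabla\phi\|_2=1$. For $M>0$, set
\[
g:=\min\{\phi,M\},\qquad\psi:=(\phi-M)^++\eta g\in H^s_0(\Omega).
\]
Then $0\le\psi\le\phi$, and $\psi=\phi$ in $E$. Since $V\le0$ outside $E$ and $\gamma_s(V)\le0$,
\begin{equation}\label{lower}
\int_\Omega V\phi^2\le\int_\Omega V\psi^2\le\nu[\psi]_s^2.
\end{equation}

Below, $C$ depends only on $\Omega$ and $s$. Let $p:=2+2/n$. By \eqref{interp} and the Sobolev inequality,
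\[
[(\phi-M)^+]_s^2\le\big(M^{2-p}\|\phi\|_p^p\big)^{1-s}\le CM^{-(p-2)(1-s)}.
\]
Next, $D(\eta g)=g(y)D\eta+\eta(x)Dg$. Let $r>0$. For $|x-y|<r$ we use $\|g(\cdot+h)-g\|_2\le|h|$, and for $|x-y|\ge r$ we use $|Dg|\le M$. This gives
\begin{align*}
[\eta g]_s^2&\le2M^2[\eta]_s^2+2\iint_{\R^{2n}}\eta(x)^2|Dg|^2\,d\mu\\
&\le2M^2\eps_0+Cr^{2-2s}+CM^2r^{-2s}\eps_0.
\end{align*}
Choose $M$ large, $r$ small and then $\eps_0$ small, depending only on $\Omega$, $s$ and $\nu$, so that $\nu[\psi]_s^2\le1/2$. By \eqref{lower},
\[
\gl\|\phi\|_2^2=\int_\Omega V\phi^2-1\le-\frac12.
\]
With Theorem~\ref{GLOBAL}, this proves the first part.
\smallskip

For the converse, let $E\subset K$ and fix $\zeta\in C^\infty_c(\Omega)$ with $\zeta=1$ on $K$. Let $I_\tau$ be the minimum of
\[
[\eta]_s^2+\tau\int_E(1-\eta)^2\qquad\text{over }\eta\in H^s_0(\Omega).
\]
The minimizer satisfies $0\le\eta_\tau\le1$ and $(-\Delta)^s\eta_\tau=h_\tau:=\tau(1-\eta_\tau)\chi_E$ in $\Omega$. Thus
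\[
\int_\Omega h_\tau=\int_\Omega h_\tau\eta_\tau+\int_\Omega h_\tau(1-\eta_\tau)=I_\tau\le[\zeta]_s^2.
\]
Every weak limit of $\eta_\tau$ as $\tau\to+\infty$ equals $1$ a.e.\ in $E$. By the fractional Poincar\'e inequality, $\Cs(E)\le C_0\liminf I_\tau$, with $C_0=C_0(\Omega,s)$.

Assume that $\nu\,\Cs(E)>C_0\|\nabla\zeta\|_2^2$. For large $\tau$, the resource $\sigma:=\nu h_\tau$ satisfies $\int_\Omega\sigma\zeta^2=\nu I_\tau>\|\nabla\zeta\|_2^2$, so $\gamma_1(\sigma)>0$. On the other hand, $L_s\eta_\tau=\sigma$. If $\varphi$ is a principal eigenfunction for $\gamma_s(\sigma)$, then
\[
\gamma_s(\sigma)\int_\Omega\varphi\eta_\tau=\int_\Omega\sigma\varphi(\eta_\tau-1)\le0.
\]
Hence $\tilde v\equiv0$ and $\tilde u\not\equiv0$, and case (L) occurs.
\end{proof}

\section{The critical dispersal rate}\label{sec:crit}

\begin{proof}[Proof of Theorem~\ref{CRIT}]
Let $\nu\le\nu_*$. Then $\EE_s(\phi)\le\EE_1(\phi)$ for every nonnegative $\phi\in H^1_0(\Omega)$. Since principal eigenfunctions are nonnegative, $\gamma_1(V)\le\gamma_s(V)$ for all $V\in L^\infty(\Omega)$. In particular,
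\[
\gl=\gamma_1(\sigma-\tilde v)\le\gamma_s(\sigma-\tilde v)\le0,
\]
and the first claim follows from Theorem~\ref{GLOBAL}.

Now let $\nu>\nu_*$. For each case, we construct a viable $\sigma\ge0$ with $\gl\ne0$ and $\gn\ne0$.
\smallskip

\emph{Case} (N). Such a resource is given by Theorem~\ref{ABUND}(i) and the density statement in that theorem.
\smallskip

\emph{Case} (C). By \eqref{nustar} and truncation, there is a bounded nonnegative $\phi\in H^1_0(\Omega)$ with $\nu[\phi]_s^2>\|\nabla\phi\|_2^2$. This $\phi$ is a profile and $\RR(\phi,\phi)=0$, so $\nu\beta(\phi)>1$. By Proposition~\ref{betaprop}(ii), the profile $m:=\phi+\eps$ satisfies $\nu\beta(m)>1$ for small $\eps>0$. It is nondegenerate, and $m\notin H^1_0(\Omega)$ by \eqref{nojump}. Parts (ii) and (iii) of Theorem~\ref{ABUND} show that $\tau m$ is in case (C) for large $\tau$.
\smallskip

\emph{Case} (L). For the resource just constructed, $V_0:=\tau m-\tilde v$ satisfies $\gamma_s(V_0)=0<\gamma_1(V_0)$. Fix $c\in(0,\gamma_1(V_0))$. By Lemma~\ref{single}(iii), there is a compact $K\subset\Omega$ such that $V_1:=(V_0-c)\chi_K$ satisfies
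\[
\gamma_s(V_1)<0<\gamma_1(V_1).
\]
The function $b\mapsto\gamma_1(V_1-b\chi_K)$ is continuous, and it is negative for large $b$. So, for some $b>0$, the function $V:=V_1-b\chi_K$ satisfies $\gamma_s(V)<0=\gamma_1(V)$.

Let $\varphi>0$ solve $L_1\varphi=V\varphi$, and set $\sigma:=V+t\varphi$. Since $V$ vanishes outside $K$ and $\min_K\varphi>0$, for large $t$ we have $\sigma\ge0$ and $\gamma_s(\sigma)>0$. By \eqref{theta}, $\tilde u=t\varphi$. Thus $\sigma$ is viable and $\gn=\gamma_s(V)<0$. By Theorem~\ref{GLOBAL}, case (L) occurs.
\smallskip

In all three examples, the numbers $\gamma_1(\sigma)$, $\gamma_s(\sigma)$, $\gl$ and $\gn$ are nonzero. By Lemma~\ref{single}(iii), they are sequentially continuous under weak$^*$ convergence of $\sigma$. It remains to approximate $\sigma$ in this sense. Cutting off and mollifying gives nonnegative approximations in $C^\infty_c(\Omega)$. Alternatively, fix any $\tau\ge\|\sigma\|_\infty$, and choose $E_k\subset\Omega$ such that $\tau|E_k\cap Q|=\int_Q\sigma$ for each cube $Q$ of a grid of mesh $1/k$. Then $\tau\chi_{E_k}\to\sigma$ weakly$^*$, and $|E_k|=\tau^{-1}\int_\Omega\sigma$ is as small as we wish.
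\end{proof}

\section{Further comments on the hypotheses and open cases}\label{sec:comm}

Apart from the construction of case (L) in Section~\ref{sec:crit}, the connectedness of $\Omega$ is needed only for $a=1$, in Lemmas~\ref{picone} and~\ref{single} and in \eqref{cubic}. In a disconnected bounded open set, these can be applied on each component. Theorems~\ref{GLOBAL}, \ref{ABUND} and~\ref{SPARSE}, and the first part of Theorem~\ref{CRIT}, then hold for data $u_0$ that are nontrivial on every component.

Theorem~\ref{ABUND} does not decide the fate of the local population for large $\tau$ when $\nu\beta(m)=1$, or when $\nu\beta(m)>1$ and $m$ is degenerate. In the latter case, the condition in part (i) is still sharp under perturbation. Indeed, by Proposition~\ref{betaprop}(ii), part (ii) applies to $m+\eps$ for all small $\eps>0$.

Finally, fix $\sigma$ with $\tilde u\not\equiv0$ and let $\nu$ vary. Since $\tilde u$ does not depend on $\nu$, the rate $\gn$ is continuous and decreasing in $\nu$, and tends to $-\infty$. So case (L) occurs exactly on a half-line $[\nu_0,+\infty)$, with $\nu_0>\nu_*$. Case (N) occurs on $(0,\nu_*]$, but we have not determined whether the set of all rates leading to (N) is always an interval.

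\end{document}
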